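\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Universality class of the random quantum Ising chain with three-spin couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random transverse-field Ising chain with three-spin couplings, for which block renormalization has predicted a new infinite disorder universality class. First we derive exact bounds, which exclude the predicted tunnelling exponent. We then map the model exactly onto a nearest-neighbour chain with three couplings per link, for which the strong disorder decimation equations close. For these equations we prove that every continuous, self-dual and cyclically symmetric distribution with finite fourth logarithmic moments flows to the fixed point of the ordinary random Ising chain, where the decimation becomes exact. Under the usual assumptions of the strong disorder approach the three-spin model therefore has $\psi=1/2$, $\nu=2$ and $\nu_{\rm typ}=1$, with very slowly decaying corrections.
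\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder can change a quantum phase transition completely. At an infinite disorder fixed point the excitation energy $\epsilon$ and the length $L$ are related by $\ln(1/\epsilon)\sim L^{\psi}$, and average and typical correlations have different length exponents, $\nu$ and $\nu_{\rm typ}$. Such transitions are studied by the strong disorder renormalization group (SDRG) \cite{MDH,review}, in which the fastest degrees of freedom are removed one by one. The first steps are approximate, but the error vanishes if the distribution of log-couplings broadens without limit.

Fisher solved the SDRG equations of the random transverse-field Ising chain and found $\psi=1/2$, $\nu=2$ and $\nu_{\rm typ}=1$ \cite{F95}. The same exponents describe the random Potts chain \cite{SM}, part of the phase diagram of the Ashkin-Teller chain \cite{CLI,HHNV}, and the value $\psi=1/2$ was also found in a free-fermion chain with multispin interactions \cite{AHP}. For antiferromagnetic XYZ chains Fisher gave the decimation rule and analysed the effect of anisotropy, in particular for axial symmetry \cite{F94}. The fully anisotropic chain which is isotropic only on average is less well understood, and its fixed point was left open in Ref.~\cite{RM}.

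Here we consider the interacting multispin chain \cite{Turban,PJP}
\be
{\cal H}^{(m)}=-\sum_i J_i\,\sigma^z_i\sigma^z_{i+1}\cdots\sigma^z_{i+m-1}-\sum_i h_i\sigma^x_i\;,
\label{H}
\ee
with independent positive random $J_i$ and $h_i$. It is self-dual when couplings and fields have the same distribution. The pure $m=3$ model is believed to have four-state Potts critical behaviour \cite{Blote,AB,Udupa}. The random model was studied by Igl\'oi and Lin \cite{IL}. They noted that a direct SDRG treatment generates ever more interactions, and used a block renormalization instead. They obtained $\nu_{\rm typ}=\ln2/\ln3$ and $\psi=1.377$, and concluded that the universality class is new.

In this paper we construct a closed SDRG scheme for $m=3$ and determine its flow at arbitrary strength of disorder and anisotropy. The result is the fixed point of the $m=2$ chain. The bounds and the mapping below are exact, and the convergence of the flow is proved for the decimation equations. The passage from the Hamiltonian to these equations has the usual status of the SDRG method and is not a mathematical proof.

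Section~\ref{sec:bounds} contains the exact bounds and Sec.~\ref{sec:map} the mapping. The renormalization is carried out in Sec.~\ref{sec:RG}, and the results are discussed in Sec.~\ref{sec:disc}.

\section{Exact bounds}
\label{sec:bounds}

\subsection{Excitation energy}

Consider a chain of $L$ spins. By the Trotter formula all matrix elements of $e^{-{\cal H}}$ in the $\sigma^z$ basis lie between $u=e^{-\sum J_i}\prod\sinh h_i$ and $v=e^{\sum J_i}\prod\cosh h_i$. For such a matrix the ratio of the two largest eigenvalues is at most $(v-u)/(v+u)$ \cite{Hopf}. The gap therefore satisfies
\be
\epsilon\ge 2e^{-2\sum_i J_i}\prod_i\tanh h_i\;.
\ee
If the disorder averages $\overline{J}$ and $\overline{|\ln h|}$ are finite, then $\ln(1/\epsilon)=O(L)$, and for every $m$
\be
\psi\le1\;.
\label{psi1}
\ee
This excludes $\psi=1.377$. The difficulty lies in the block transformation itself. After $k$ steps it gives $\ln(J/h)$ as a sum of fewer than $2^{k+1}$ independent terms, with weights adding up to $3^k$ \cite{IL}. By the Cauchy-Schwarz inequality the width of this sum grows at least as $L^{\ln3/\ln2-1/2}\approx L^{1.085}$, with $L=2^k$. Thus the same weights which give $\nu_{\rm typ}=\ln2/\ln3$ violate Eq.~(\ref{psi1}).

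\subsection{Surface magnetization}

Let $L\equiv2$ (mod $m$), fix the spins beyond $L$ to $+1$, and consider $m_s=\av{\sigma^z_1}$. By the Griffiths-Kelly-Sherman inequalities \cite{KS}, applied to the Trotter representation, $m_s$ increases when couplings are increased or spins are fixed to $+1$. For $m=2$ it is given by $m_s^{-2}=1+\sum_{l}\prod_{i\le l}(h_i/J_i)^2$ \cite{Peschel}.

Fixing all spins with $i\not\equiv1,2$ (mod $m$) leaves a nearest-neighbour chain. Its fields are $h_1,h_2,h_{m+1},h_{m+2},\dots$ and its couplings are $J_1$, $J_2$, $J_3+\dots+J_{m+1}$, $J_{m+2},\dots$. Hence, with probability one, $m_s$ vanishes exponentially with $L$ if
\be
2\,\overline{\ln h}>\overline{\ln J}+\overline{\ln(J_1+\dots+J_{m-1})}\;.
\ee
For a lower bound we set $J_i=0$ for $i\not\equiv1,2$ and use the $m$-spin products as new variables $\tau^z_i$. Then $\sigma^x_j=\prod_{i=j-m+1}^{j}\tau^x_i$, with $i\ge1$. For every removed coupling $\tau^x_i$ is conserved and equals $1$ in the ground state. What remains is the bond representation of a nearest-neighbour chain, with couplings $J_1,J_2,J_{m+1},\dots$ and fields $h_1$, $h_2+\dots+h_m$, $h_{m+1},\dots$. Hence $m_s$ stays positive as $L\to\infty$ if
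\be
2\,\overline{\ln J}>\overline{\ln h}+\overline{\ln(h_1+\dots+h_{m-1})}\;.
\ee
Both phases thus exist for any strength of disorder.

\section{Basic idea of the cell mapping}
\label{sec:map}

For $m=3$ we group the sites $2q-1$ and $2q$ into a cell $q$ and define
\begin{align}
s_q^{(2q-1)}&=\sigma^z_{2q-1}\;,& t_q^{(2q-1)}&=\sigma^x_{2q}\;,\nonumber\\
s_q^{(2q)}&=\sigma^z_{2q}\;,& t_q^{(2q)}&=\sigma^x_{2q-1}\;,\\
s_q^{(2q+1)}&=\sigma^z_{2q-1}\sigma^z_{2q}\;,& t_q^{(2q+1)}&=\sigma^x_{2q-1}\sigma^x_{2q}\;,\nonumber
\end{align}
where upper labels are taken modulo 3. The three-spin terms become nearest-neighbour terms:
\begin{align}
\sigma^z_{2q-1}\sigma^z_{2q}\sigma^z_{2q+1}&=s_q^{(2q+1)}s_{q+1}^{(2q+1)}\;,\nonumber\\
\sigma^z_{2q}\sigma^z_{2q+1}\sigma^z_{2q+2}&=s_q^{(2q)}s_{q+1}^{(2q)}\;.
\end{align}
We refer to both fields and bonds as links, and write $O^{(r)}_{2q-1}=t_q^{(r)}$ and $O^{(r)}_{2q}=s_q^{(r)}s_{q+1}^{(r)}$. Then
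\be
{\cal H}^{(3)}=-\sum_j\sum_{r=1}^{3}K_j^{(r)}O_j^{(r)}\;,
\label{HK}
\ee
with
\be
\big(K_j^{(j)},K_j^{(j+1)},K_j^{(j+2)}\big)=
\begin{cases}(h_{j+1},h_j,0)& j\ \text{odd},\\ (J_j,J_{j-1},0)& j\ \text{even}.\end{cases}
\label{bare}
\ee
The three operators of a link commute and their product is $1$. Operators on adjacent links anticommute if their labels differ, and all other pairs commute.

This is the algebra of the antiferromagnetic XYZ chain, and Eq.~(\ref{HK}) is an anisotropic Ashkin-Teller chain. Relations of this type are known for the pure model \cite{Blote,AB}. Three equal components would give the four-state Potts chain. In our case the links are strongly anisotropic, but no label is preferred. At the self-dual point they are independent and identically distributed, up to a rotation of the labels by $j$.

\section{Strong disorder renormalization of the $m=3$ model}
\label{sec:RG}

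\subsection{Decimation equations}

Let link 2 be much stronger than its neighbours 1 and 3. In its ground state all $O_2^{(r)}=1$. Acting with $O_1^{(r)}$ or $O_3^{(r)}$ costs the energy $2(K_2^{(r+1)}+K_2^{(r+2)})$. Second-order perturbation theory replaces the three links by one, with operators $O_1^{(r)}O_3^{(r)}$ and couplings
\be
\tilde K^{(r)}=\frac{K_1^{(r)}K_3^{(r)}}{K_2^{(r+1)}+K_2^{(r+2)}}\;.
\label{rule}
\ee
This is the XYZ rule of Ref.~\cite{F94}. The algebra is preserved, so no new types of terms appear. Our analysis of Eq.~(\ref{rule}) holds for any number $m$ of cyclically labelled components, and we keep $m$ general.

We describe a link by its mean log-coupling and its anisotropy vector,
\be
\zeta=-\frac1m\sum_r\ln K^{(r)}\;,\qquad a_r=\ln\frac{K^{(r+1)}}{K^{(r)}}\;,
\ee
with $|a|^2=\sum_r a_r^2$. Equation~(\ref{rule}) becomes
\be
\tilde\zeta=\zeta_1+\zeta_3-\zeta_2+g(a_2)\;,\quad \tilde a=a_1+a_3-F(a_2)\;,
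\label{log}
\ee
where the subscripts refer to links. In terms of the components of $a$,
\begin{align}
g(a)&=\frac1m\sum_r\ln\left[2\cosh(a_r/2)\right]\;,\nonumber\\
F_r(a)&=f(a_{r+1},a_{r+2})\;,
\end{align}
with $f(x,y)=x+\varphi(y)-\varphi(x)$ and $\varphi(x)=\ln(1+e^x)$. We shall use
\be
\max\left(\ln2,\frac{|a|}{2m}\right)\le g(a)\le1+|a|\;.
\label{g}
\ee

The essential property of $F$ is that it does not increase the anisotropy. Let $\Phi(y)=\int_0^y2u\varphi'(u)du$ and
\be
R(y)=x^2+\Phi(y)-\Phi(x)-f(x,y)^2\;.
\ee
Since $0<\varphi'<1$, $f$ lies between $x$ and $y$. Therefore $R'(y)=2\varphi'(y)(y-f)$ has the sign of $y-x$, and $R\ge R(x)=0$. When we sum over the cyclic pairs $(x,y)=(a_r,a_{r+1})$ the terms $\Phi$ cancel, leaving
\be
|F(a)|\le|a|\;.
\label{F}
\ee
The argument is modelled on the entropy inequality for monotone difference schemes \cite{CM}.

We decimate the links in order of increasing $\zeta$ and denote the running cutoff by $\Gamma$. Because $g>0$, we have $\tilde\zeta>\max(\zeta_1,\zeta_3)$, so this order is consistent. In Secs.~\ref{sec:mon}--\ref{sec:fp} we assume the following at $\Gamma=0$:
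\begin{itemize}
\item the links are independent, with one distribution for bonds and fields;
\item this distribution is invariant under $r\to r+1$;
\item $\zeta$ is positive and has a density, and $\zeta$ and $|a|$ have finite fourth moments.
\end{itemize}
Nothing is assumed about the size of the disorder or of the anisotropy. The relation to Eq.~(\ref{bare}) is taken up in Sec.~\ref{sec:appl}.

\subsection{Two monotonic quantities}
\label{sec:mon}

The scale at which a link is decimated depends only on that link. As in Ref.~\cite{F95}, the surviving links therefore remain independent. Cyclic symmetry is also preserved, so $a$ and $F(a)$ have zero mean at fixed $\zeta$.

Let $n=1/\ell$ be the number of surviving links and $N$ the number of decimations, both per initial link. Then $dn=-2dN$, and any function $w$ of a link obeys
\be
d\big(n\av{w}\big)=\av{\tilde w-w_1-w_2-w_3}_0\,dN\;.
\label{bal}
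\ee
Here $\av{\cdot}$ is the average over surviving links. In $\av{\cdot}_0$ link 2 is conditioned on $\zeta_2=\Gamma$, and unlabelled link variables refer to that link.

Let $\mu=\av{\zeta}-\Gamma\ge0$, and let $W^2$ and $\kappa$ be the variance and the third central moment of $\zeta$. We define
\be
A=n\av{|a|^2}\;,\qquad V=nW^2\;.
\ee
For $X=\zeta-\av{\zeta}$ we have $X_2=-\mu$ and $\tilde X=X_1+X_3+\mu+g$. The mean moves as $n\,d\av{\zeta}=\av{2\mu+g}_0dN$. Equation~(\ref{bal}) then gives
\begin{align}
dA&=-\av{|a|^2-|F|^2}_0\,dN\le0\;,\label{dA}\\
dV&=\av{2\mu g+g^2}_0\,dN\ge0\;,\label{dV}\\
d(n\mu)&=\av{g}_0\,dN-n\,d\Gamma\;,\label{dmu}\\
d(n\kappa)&=\av{3W^2g+\mu^3+(\mu+g)^3}_0\,dN\;.\label{dk}
\end{align}
Per unit length the anisotropy can only decrease and the disorder can only increase.

\subsection{Relation between length and energy}

We divide the flow into stages $\Gamma_k\le\Gamma\le\Gamma_{k+1}$. Here $\Gamma_0=0$, and $\Gamma_{k+1}$ is the median of $\zeta$ at the scale $\Gamma_k$. An index $k$ denotes a value at $\Gamma_k$, and $\int_k$ an integral over stage $k$. Positive constants $c$ and $C$ depend only on $m$ and on the initial distribution.

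During stage $k$ we call a link strong if $\zeta<\Gamma_{k+1}$. A new link can be strong only if both outer links were strong. The fraction $p$ of strong links therefore obeys $-dN\le n\,dp\le-(1-p^2)dN$. It falls from $1/2$ to $0$, so that $1/2\le\int_kdN/n\le2/3$ and
\be
e^{-4/3}\le n_{k+1}/n_k\le e^{-1}\;.
\label{n}
\ee
Let $\av{w}_s$ be the average of $w$ times the indicator of strong links. By Eq.~(\ref{F}), the new link contributes at most $2p\av{|a|^2}_s+p^2\av{|a|^2}_0$ to $\av{|a|^2}_s$. Hence $d(n\av{|a|^2}_s)\le-\frac34\av{|a|^2}_0dN$, and
\be
\int_k\av{|a|^2}_0\,dN\le\frac43A_k\;.
\label{a2}
\ee
With $b_k^2=1+A_k/n_k$, Eq.~(\ref{g}) then yields
\be
\int_k\av{g^j}_0\,dN\le Cn_kb_k^j\;,\qquad j=1,2\;.
\label{g2}
\ee
Equations (\ref{dA}) and (\ref{dV}) imply $n_kb_k^2\le C$, $b_k\le CW_k$ and $W_{k+1}\ge e^{1/2}W_k$.

Next we bound $\mu$. The function $w=\max(\Gamma_{k+1}-\zeta,0)$ satisfies $\tilde w\le w_1$, and its mean at $\Gamma_k$ is at most $W_k$. Equation~(\ref{bal}) thus gives $\int_k(\Gamma_{k+1}-\Gamma)dN\le n_kW_k$. Applying Eq.~(\ref{bal}) also to $\zeta-\Gamma_{k+1}$, and using that mean and median differ by at most $W_k$, we find
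\be
n_{k+1}\mu_{k+1}\le n_kW_k+\int_k\av{2(\Gamma_{k+1}-\Gamma)+g}_0\,dN\;.
\ee
The right side is at most $Cn_kW_k$. Together with Eq.~(\ref{dmu}) this shows that $\mu\le CW_k$ throughout stage $k$. Equation~(\ref{dV}) now gives $V_{k+1}-V_k\le Cn_kW_kb_k$, so that
\be
0\le\sqrt{V_{k+1}}-\sqrt{V_k}\le C\sqrt{n_k}\,b_k\le C\;.
\label{V}
\ee
In particular $W_{k+1}\le CW_k$. Summing $\Gamma_{k+1}-\Gamma_k\le\mu_k+W_k$ we obtain $\Gamma\le CW$.

For the opposite inequality we must exclude that $W$ is dominated by rare links. For independent centred vectors the fourth moment of a sum exceeds the sum of the fourth moments by at most six times the pairwise products of second moments. Thus
\begin{align}
d(n\av{|a|^4})&\le dS\;,\nonumber\\
d(n\av{|a|^4}_s)&\le dS-\tfrac34\av{|a|^4}_0\,dN\;,
\end{align}
where $dS=6\av{|a|^2}\big(\av{|a|^2}+2\av{|a|^2}_0\big)dN$. By Eq.~(\ref{a2}), $\int_kdS\le C/n_k$. The first inequality then gives $n\av{|a|^4}\le C/n$, and the second gives $\int_k\av{|a|^4}_0dN\le C/n_k$. H\"older's inequality leads to
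\be
\int_k\av{g^3}_0\,dN\le Cn_k^{-1/2}\le Cn_kW_k^3\;.
\ee
By Eq.~(\ref{dk}), stage $k$ adds at most $Cn_kW_k^3$ to $n\kappa$. These terms grow at least geometrically, so $\kappa\le CW^3$. For $\eta=\zeta-\Gamma\ge0$ this means
\be
\av{\eta^3}=\kappa+3\mu W^2+\mu^3\le CW^3\;.
\label{third}
\ee
Since $W^4\le\av{\eta^2}^2\le\mu\av{\eta^3}$, it follows that $\mu\ge cW$.

Finally, Eq.~(\ref{dmu}) gives $n_k\mu_k\le n_{k+M}\mu_{k+M}+n_k\Gamma_{k+M}$. By Eqs.~(\ref{n}) and (\ref{V}) the first term on the right is at most $C(1+M)e^{-M/2}n_k\mu_k$. For a fixed large $M$ we get $\Gamma_{k+M}\ge\mu_k/2\ge cW_{k+M}$. Hence $\Gamma$, $\mu$ and $W$ are of the same order at large scales. As $k$ is of order $\ln\ell$, Eq.~(\ref{V}) results in
\be
c\,\ell^{1/2}\le\Gamma\le C\,\ell^{1/2}\ln\ell\;,\qquad\text{i.e.}\quad\psi=\frac12\;.
\label{res1}
\ee

\subsection{Decay of the anisotropy}

We now show that $A/V\to0$. If $V\to\infty$ this follows from Eq.~(\ref{dA}). Suppose therefore that $V$ has a finite limit. Equations (\ref{g}) and (\ref{dV}) then give
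\be
\int\av{|a|^2}_0\,dN\le4m^2(V_\infty-V_0)<\infty\;.
\label{fin}
\ee
Assign to each initial link the weight $w=|a|^2$, and let $\tilde w=w_1+w_3+|F(a_2)|^2$. The cross terms in $|\tilde a|^2$ vanish on average at fixed $\zeta_1$, $\zeta_3$ and $a_2$. Thus $w$ and $|a|^2$ have the same mean at given $\zeta$ at all scales, and $A=n\av{w}$.

The weight is a sum of deposits, each of which is erased when the link carrying it is decimated. By Eqs.~(\ref{F}) and (\ref{fin}) the total amount ever deposited per initial link is finite. By dominated convergence $A\to0$, provided that almost every deposit is eventually erased.

Follow an initial link through the mergers in which it is an outer partner, and call it permanent if this sequence never ends in a decimation. If a deposit is never erased, the leftmost initial link of its carrier is permanent. Suppose that permanent links have a positive density. By translation invariance and ergodicity they then occur with positive density at both even and odd positions. The two outer partners in a merger have equal parity, so permanent links of opposite parity always remain in different links. The density $n$ would stay bounded away from zero, in contradiction with Eq.~(\ref{n}).

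In both cases $A/V\to0$, which means
\be
\av{|a|^2}/\Gamma^2\to0\;.
\label{res2}
\ee
In particular $b_k/W_k\to0$.

\subsection{Fixed-point distribution}
\label{sec:fp}

From the links present at $\Gamma_k$ we build a random walk with steps $(-1)^j\zeta_j$. For $g=0$, Eq.~(\ref{log}) removes the smallest slope of this walk and joins its neighbours. The links surviving at the scale $\Gamma$ are then the slopes between $\Gamma$-extrema. These are the alternating maxima and minima which differ by at least $\Gamma$ and between which there is no reversal by $\Gamma$ \cite{LMF}.

Now let $\Gamma$ lie in stage $k+M$, with $M$ fixed. The boundary between two adjacent links which are not strong survives a whole stage, and such boundaries have density $1/4$ among independent links. The number of steps of the walk in a final link therefore has moments bounded uniformly in $k$. By Eq.~(\ref{g2}) the sum of all terms $g$ in a final link has a mean of order $b_k=o(\Gamma)$. The description by $\Gamma$-extrema thus remains true up to errors $o(\Gamma)$ as $k\to\infty$.

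By Eq.~(\ref{third}) the steps have bounded third moments in units of $W_k$, so the invariance principle holds uniformly in $k$. Moreover $\Gamma/W_k\ge ce^{M/2}$. If we let first $k\to\infty$ and then $M\to\infty$, the walk measured in units of $\Gamma$ becomes a Brownian motion. This has no ties with probability one, so the small errors do not change its extrema in the limit. The slopes between Brownian $\Gamma$-extrema exceed $\Gamma$ by exponential variables of mean $\Gamma$ \cite{NP}. Hence
\be
{\rm Prob}(\eta/\Gamma>x)\to e^{-x}\;,
\label{res3}
\ee
which is Fisher's fixed-point distribution.

Equations (\ref{res1}), (\ref{res2}) and (\ref{res3}) are our main result. They also justify the decimation at large scales. Equation~(\ref{rule}) is accurate when $\eta_1$ and $\eta_3$ are large compared to $1+|a_1|+|a_2|+|a_3|$. By Eqs.~(\ref{a2}), (\ref{res2}) and (\ref{res3}), the fraction of steps in a stage which violate this condition tends to zero.

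\subsection{Critical exponents of the three-spin chain}
\label{sec:appl}

From here on we use the standard scaling arguments of the SDRG method. The bare links in Eq.~(\ref{bare}) differ from those treated above in two respects.

First, one component is zero. This is not protected by any symmetry, since $O_j^{(j)}O_j^{(j+1)}=O_j^{(j+2)}$. For example, eliminating the term $O_{j+1}^{(j+2)}$ generates the missing operator with the positive coefficient $K_j^{(j)}K_j^{(j+1)}/K_{j+1}^{(j+2)}$. As usual, we assume that the early steps, which are not controlled, only produce an effective distribution of independent links. The form of this distribution does not enter our result.

Second, the cyclic symmetry is combined with a translation. To examine this we count the labels of each link from its left end and record its length modulo 3. All links then have the same distribution. The distributions which are unchanged when the labels are rotated at either end separately form an invariant set, on which the flow is the one solved above. Consider a small deviation which is not invariant under these rotations. In a decimation the unperturbed partners average over the rotations at both inner junctions. A deviation carried by the middle link is therefore erased, and one carried by an outer link survives only if it refers to its outer end. To linear order all that remains is a fixed shift of $a$ attached to the end of a link. This is negligible compared to $\Gamma$, so the perturbation is irrelevant.

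At large scales Eq.~(\ref{log}) thus reduces to the recursion of the Ising chain, and the analysis of Ref.~\cite{F95} applies. At a distance $\delta$ from the critical point the walk has a drift proportional to $\delta$. Typical correlations decay at this rate, and the drift dominates the fluctuations for $L\gg\delta^{-2}$. This gives
\be
\nu_{\rm typ}=1\;,\qquad\nu=2\;.
\ee

Further exponents follow from variables obeying $\tilde w=w_1+w_3+yw_2$ \cite{F95}. At the fixed point Eq.~(\ref{bal}) is solved by the conditional mean $\Gamma^{\lambda}(1+\lambda\eta/\Gamma)$, with
\be
\lambda(y)=\frac{1+\sqrt{5+4y}}{2}\;.
\ee
A spin of the original chain is active until the field link carrying it is decimated, which corresponds to $y=0$. The magnetization exponent is therefore
\be
\beta=2-\lambda(0)=\frac{3-\sqrt5}{2}\;.
\ee

For $w=|a|^2$ we have $y=\av{|F|^2}_0/\av{|a|^2}_0$, which lies between 0 and 1. The anisotropy grows as $\Gamma^{\theta}$ with $\theta=\lambda(y)/2\ge0.809$. The relative corrections to scaling, $\Gamma^{\theta-1}\sim L^{-(1-\theta)/2}$, thus decay no faster than about $L^{-0.1}$.

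To estimate $y$, note that for large anisotropy $|F|^2$ is twice the squared difference of the two largest values of $\ln K^{(r)}$. If these three variables are approximated by independent Gaussians, then $y=2/3-\sqrt3/(2\pi)$ and $\theta\approx0.89$. This value is only approximate.

\section{Discussion}
\label{sec:disc}

We have shown that the strong disorder renormalization of the three-spin chain closes when it is formulated for cells of two spins. The resulting flow has two monotonic quantities, and it converges to the fixed point of the nearest-neighbour Ising chain. Within the SDRG approach the model therefore does not define a new universality class, and $\nu_{\rm typ}=1$ and $\psi=1/2$ replace the values of Ref.~\cite{IL}. The failure of the earlier value of $\psi$ follows from Eq.~(\ref{psi1}) without any renormalization.

The same equations describe the statistically isotropic XYZ chain. They indicate that the tricritical point discussed in Ref.~\cite{RM} is controlled by the random singlet fixed point. In both models numerical tests will be affected by the slow corrections. By Eq.~(\ref{dV}), an effective $\psi$ measured from the width of the log-couplings should lie above $1/2$.

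For $m>3$ one can use cells of $m-1$ spins. Each cell configuration extends to a unique classical ground state, labelled by $m$ sublattice spins $s^{(r)}$ with product $1$. The bonds $s_q^{(r)}s_{q+1}^{(r)}$ and the fields which reverse two adjacent sublattices obey Eq.~(\ref{rule}), up to a shift of labels. Our proof covers this set of couplings for every $m$. The bare model, however, also contains products of these operators, and we have not shown that they become negligible. For $m>3$ the Ising exponents are conditional on this point. A proof of activated scaling directly from the Hamiltonian also remains open for all $m\ge3$.

\end{document}
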